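\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pt}{\ensuremath{p_{\rm T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rej}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Improving every constituent-based b-jet tagger with tracks outside the jet cone in $pp$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements of beauty jets in $pp$ collisions need tagged samples of high purity. Many leading machine learning taggers read the impact parameters of only those tracks that are assigned to the jet. Here the surrounding tracks are used to reweight any such tagger. The model has exponential decay times, Gaussian smearing, arbitrary particle production, and strange and charm decays in the background. It is proved that the background rejection, geometrically averaged over the b-jet efficiency, is multiplied by at least a factor $G_*$ that is the same for all such taggers, including the ideal one. This factor exceeds one at every resolution and grows at least as a power of the inverse resolution. The power law is reached by an explicit weight that needs no training. No simulation is reported, and the numerical value of $G_*$ for a given detector is not determined.
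\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Beauty jets (b-jets) probe perturbative QCD in $pp$ collisions and the mass dependence of energy loss in nuclear collisions. Mass effects are largest at low transverse momentum (\pt). In this region b-jets are also hard to separate from charm and light-flavor jets, so the purity of the tagged sample limits the measurements.

Hassan, Mallick, and Kim~\cite{HMK} trained a convolutional and recurrent network on PYTHIA8 jets, smeared with the resolution of the ALICE inner tracking system (ITS2). It reaches 90\% purity at 80\% efficiency at high \pt{} and outperforms the impact parameter (IP) and secondary vertex (SV) methods of Ref.~\cite{ALICE}. It performs less well at low \pt. The present state of the art is set by transformers such as GN2~\cite{GN2} and its successor GN3, which raises the charm and light-jet rejections by further factors of about 1.8 and 2.3~\cite{GN3}. These algorithms read the impact parameters of the tracks assigned to the jet. None can surpass the likelihood ratio of those inputs~\cite{NP}. For other tagging tasks, this limit has been studied numerically in Refs.~\cite{limit1,limit2}.

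A slow b-hadron, however, sends many daughters outside the jet. Using them is not a new idea: the vertex finders of CMS~\cite{CMS} and LHCb~\cite{LHCb} accept tracks beyond the cone. The difficulty in proving a gain is that these tracks are correlated with the jet. A tagger selects background jets containing strange or charm decays, and the same decays put displaced tracks outside the cone.

In this study the correlation is controlled exactly. The outer tracks are shown to improve every constituent-based tagger by a common factor, and the best factor available from the method is identified. The main tool is a bound on accidental track crossings that stays valid after any selection on the jet and for any production model. To our knowledge, neither the common factor nor this bound has been obtained before. Two statistical devices are borrowed: the division of a $p$-value by a weight of unit mean~\cite{IWR}, and the multiplication and calibration of such weights~\cite{SSVV,VW}.

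Section~\ref{sec:method} defines the event model, the features, and the tagger. Section~\ref{sec:results} proves the gain and compares it with earlier methods, and Sec.~\ref{sec:conclusion} gives the conclusions and limitations. The crossing bound is proved in Appendix~\ref{app:lemma}.

\section{Methodology}\label{sec:method}

\subsection{Event model and jet reconstruction}\label{sec:Events}

As in Ref.~\cite{HMK}, the detector is represented by smearing. Tracks are straight lines of known direction and species, and the primary vertex is at the origin. The momentum smearing is arbitrary, except that it changes the magnitude of a momentum by at most a factor $\rho$, say $\rho=1.1$.

Let $\K$ be the event record without position information. It contains the species, the decay tree, and the true and measured momenta. The distribution of $\K$ is left free, so no model of showering or hadronization is assumed.

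Jets are clustered from the measured momenta, for example with the anti-$k_{\rm T}$ algorithm and $R=0.4$. The \emph{inner} tracks are those assigned to the jet. The \emph{outer} tracks are any further set chosen from the momenta, for example all other tracks within $\Delta R<0.8$ of the axis. Cuts on the distance of closest approach (DCA) are applied afterwards and count as part of the tagger. The tracks are numbered in an order fixed by their momenta, with the inner ones first.

A long-lived particle $a$ travels by the vector $t_a\bm\ell_a$, where $\bm\ell_a=c\tau_a\bm p_a/m_a$. In the background, given $\K$, the $t_a$ are independent exponential variables of unit mean. Track $j$ starts at $\bm x_j=\sum_a t_a\bm\ell_a$, where the sum runs over its long-lived ancestors. A track without such ancestors is \emph{prompt}. A \emph{chain} is a long-lived particle from the primary vertex together with all its descendants.

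The true DCA vector $\bm d_j$ is the projection of $\bm x_j$ on the plane normal to the track. The measured one is
\begin{equation}
\bm y_j=\bm d_j+\lambda\bm\xi_j,\qquad \bm\xi_j\sim\mathcal N(0,\Sigma_j).
\label{eq:smear}
\end{equation}
Given $\K$, the $\bm\xi_j$ are independent of each other and of the decay times. The positive definite $2\times2$ matrix $\Sigma_j$ is a known function of the measured momentum. With the ITS2 parameters of Ref.~\cite{HMK}, $\lambda=1$ is the resolution of that study, and $\lambda<1$ describes a better tracker.

The distributions of b-jets and of background jets are denoted by $P_b$ and $P_0$. Two backgrounds are treated. In the \emph{inclusive} one, no inner or outer track descends from a b-hadron, but any number of charm and strange hadrons may contribute. In the \emph{light} one, charm descendants are absent as well. Let $k$ be an upper bound on the number of long-lived particles in a background chain. For the light background $k=3$, from $\Omega\to\Xi\to\Lambda$.

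\subsection{Feature extraction}\label{sec:features}

Two tracks are \emph{possible relatives}, written $i\sim j$, if their measured invariant mass is at most $\rho$ times the entry in Table~\ref{tab:mass}. Two tracks from the same background chain are always possible relatives (Appendix~\ref{app:mass}). The proofs use only this property, so any narrower relation that has it may be substituted.

\begin{table}[htb]
\caption{Upper bounds, in GeV/$c^2$, on the invariant mass of two tracks from one background chain.}
\label{tab:mass}
\begin{tabular}{lcc}
\hline
Background & No (anti)proton & With (anti)proton\\
\hline
Light & 0.74 & 1.68\\
Inclusive & 1.97 & 2.70\\
\hline
\end{tabular}
\end{table}

The first feature measures how much the earlier tracks can reveal about the decay that produced track $j$. With the standardized DCA $\bm z_i=\Sigma_i^{-1/2}\bm y_i/\lambda$, define
\begin{equation}
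\chi_j^2=\sum_{i<j,\ i\sim j}|\bm z_i|^2,\qquad
C_j=\frac14+\frac12\sqrt{3k+\chi_j^2}.
\label{eq:C}
\end{equation}

The second feature tests whether two tracks cross. Let $\bm n_{ij}$ be a unit vector normal to both tracks. If they start at a common point $\bm v$, then $\bm n_{ij}\cdot\bm d_i=\bm n_{ij}\cdot\bm d_j=\bm n_{ij}\cdot\bm v$. The crossing score is
\begin{equation}
e_{ij}=\frac{|\bm n_{ij}\cdot\bm y_j|}{C_j}\,
\phi_{\lambda\sigma_{ij}}\big(\bm n_{ij}\cdot(\bm y_j-\bm y_i)\big).
\label{eq:e}
\end{equation}
Here $\phi_\sigma$ is the centered Gaussian density of width $\sigma$, and $\sigma_{ij}^2$ is the variance of $\bm n_{ij}\cdot(\bm\xi_j-\bm\xi_i)$. The scores are combined into
\begin{equation}
Z=\prod_{j\ \rm outer}\frac12\Big(1+\frac1{j-1}\sum_{i<j}e_{ij}\Big).
\label{eq:Z}
\end{equation}
No vertex fit is needed, and the cost is quadratic in the number of tracks.

\subsection{Tagging model}\label{sec:model}

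Let $X$ consist of all measured momenta and species in the event and the DCA vectors of the inner tracks. Let $Y$ consist of the DCA vectors of the outer tracks. A \emph{constituent tagger} is any score $T(X)$. It is assumed that no such tagger has zero mistag rate at nonzero efficiency. Equivalently, a set of values of $X$ with zero background probability also has zero signal probability. This assumption is used only in Theorem~\ref{th:best}.

The score is converted into the fraction $u$ of background jets that score higher. Ties are broken by an independent random number, which is included in $X$. Then $u$ is uniform on $[0,1]$ under $P_0$, and the cut $u\le\alpha$ has mistag rate $\alpha$.

A weight $W(X,Y)\ge0$, possibly randomized, is called \emph{admissible} if there is a fixed random variable $V\ge0$ with $\E V\le1$ such that
\begin{equation}
P_0(W\ge w\,|\,X)\le \Pr(V\ge w)\quad\text{for all }w.
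\label{eq:adm}
\end{equation}
Its \emph{gain} is $G=\exp(\E_b\ln W)$, where the negative part of $\ln W$ is required to be integrable. The improved tagger cuts on the discriminant
\begin{equation}
D=\ln(1/u)+\ln W.
\label{eq:D}
\end{equation}
The original tagger is not retrained. The explicit weight proposed here is
\begin{equation}
W_\omega=1-\omega+\frac{2\omega\,e^{x}}{(2+x)^2},\qquad x=\max(0,\ln Z),
\label{eq:W}
\end{equation}
with a fixed parameter $0<\omega<1$.

Let $\Rej(\epsilon)$ be the rejection, that is, the inverse mistag rate at b-jet efficiency $\epsilon$. Performance is summarized by its geometric mean,
\begin{equation}
\overline\Rej=\exp\int_0^1\ln\Rej(\epsilon)\,\dd\epsilon .
\end{equation}
For a sample of $N_b$ signal and $N_0$ background jets, the purity $\mathcal P$ satisfies $\mathcal P/(1-\mathcal P)=(N_b/N_0)\,\epsilon\,\Rej(\epsilon)$. A factor gained in rejection is therefore the same factor gained in the purity odds at equal efficiency.

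\section{Results}\label{sec:results}

The first result shows that the gain of a weight transfers to every tagger. It requires no knowledge of how the weight and the score are correlated in b-jets.

\begin{theorem}\label{th:transfer}
Let $W$ be admissible with gain $G$. For every constituent tagger $T$, the cut $D\ge\ln(1/\alpha)$ has mistag rate at most $\alpha$, and
\begin{equation}
\overline\Rej_D\ \ge\ G\,\overline\Rej_T .
\label{eq:main}
\end{equation}
If $W\ge1-\omega$, then also $\Rej_D(\epsilon)\ge(1-\omega)\Rej_T(\epsilon)$ at every $\epsilon$.
\end{theorem}

\begin{proof}
The variable $u$ is a function of $X$ and is uniform under $P_0$. Equation~\eqref{eq:adm} thus gives
\begin{equation*}
P_0(u/W\le\alpha)\le\int_0^1\Pr(V\ge u/\alpha)\,\dd u\le\alpha\,\E V\le\alpha .
\end{equation*}
This is the argument of Ref.~\cite{IWR}, with Eq.~\eqref{eq:adm} in place of independence.

Let $\alpha_T(\epsilon)$ and $\alpha_D(\epsilon)$ be the $\epsilon$-quantiles of $u$ and $u/W$ under $P_b$. Then $\Rej_T=1/\alpha_T$, and the bound above gives $\Rej_D\ge1/\alpha_D$. An integral over quantiles is an expectation, so
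\begin{equation*}
\ln\overline\Rej_D\ge\E_b\ln(W/u)=\ln G+\ln\overline\Rej_T .
\end{equation*}
If $W\ge1-\omega$, then $\alpha_D\le\alpha_T/(1-\omega)$, which is the last claim.
\end{proof}

The best weight can be identified. Let $q_b(Y|X)$ and $q_0(Y|X)$ be the conditional densities of the outer DCA vectors. Both are positive by Eq.~\eqref{eq:smear}. At fixed $X$, let $p_*$ be the background probability that $q_b/q_0$ exceeds its observed value, with ties broken at random. Define $F(v)=P_b(p_*\le v)$.

\begin{theorem}\label{th:best}
The distribution function $F$ has a nonincreasing density $f$. The weight $f(p_*)$ is admissible, and its gain
\begin{equation}
G_*=\exp\int_0^1 f(v)\ln f(v)\,\dd v
\label{eq:Gstar}
\end{equation}
is the largest of all admissible weights.

Suppose that, with positive probability, a b-jet has two outer tracks $i\not\sim j$ that start at a common point $\bm v$ with $\bm n_{ij}\cdot\bm v\ne0$. Then $G_*>1$ for every $\lambda>0$.
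\end{theorem}

\begin{proof}
By the Neyman--Pearson lemma, $\beta_X(v)=P_b(p_*\le v|X)$ is the largest conditional efficiency of a selection whose conditional mistag rate is at most $v$. It is continuous and concave, and runs from 0 to 1. Its average $F=\E_b\beta_X$ has the same properties, so it has a nonincreasing density $f$. Under $P_0$, the variable $p_*$ is uniform given $X$. Hence $f(p_*)$ is admissible with $V=f(U)$, where $U$ is uniform, and its gain is Eq.~\eqref{eq:Gstar}.

Let $W$ be any admissible weight. Write its $V$ as $\tilde f(U)$ with $\tilde f$ nonincreasing, so that $\int\tilde f\le1$. By the optimality of $\beta_X$,
\begin{equation*}
P_b(W\ge w)\le F\big(\Pr(V\ge w)\big)=P_b\big(\tilde f(p_*)\ge w\big).
\end{equation*}
Therefore $\E_b\ln W\le\int f\ln\tilde f\le\int f\ln f$, where the last step is Gibbs' inequality.

The same inequality gives $G_*\ge1$, with equality only if $F(v)=v$. Assume equality. Since $\beta_X(v)\ge v$, it follows that $\beta_X(v)=v$, and hence $q_b=q_0$, for $P_b$-almost every $X$. These densities are the conditional distributions of the true outer DCA vectors, convolved with the same Gaussian. The Fourier transform of a Gaussian has no zeros, so the two unsmeared distributions are also equal.

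Let $\mathcal C$ be the event that $\bm n_{ij}\cdot\bm d_i=\bm n_{ij}\cdot\bm d_j\ne0$ for some outer pair $i\not\sim j$. In the background such tracks do not share a chain, so the two sides are independent given $\K$. Each side is a linear combination of exponential variables. It therefore vanishes identically or has a continuous distribution. Thus $P_0(\mathcal C|X)=0$ almost surely. Equality of the unsmeared distributions now gives $P_b(\mathcal C)=0$, contrary to the hypothesis.
\end{proof}

The hypothesis holds for both backgrounds. An example is $B^0\to J/\psi K^0_L$, $J/\psi\to\mu^+\mu^-$, with both muons among the outer tracks. Their mass of 3.10~GeV/$c^2$ is above the thresholds. For almost all decay angles, the $B^0$ direction lies outside the plane of the two muon momenta. The improvement is therefore strict at the ITS2 resolution, with charm included. This channel only certifies that $G_*>1$; the value of $G_*$ receives contributions from all decays.

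The optimal weight depends on $q_b$ and $q_0$, which would have to be learned. The weight $W_\omega$ avoids this through the following bound.

\begin{lemma}\label{lem:scale}
Let $i<j$. In the background, given $\K$ and $\bm y_1,\dots,\bm y_{j-1}$, the variable $h=\bm n_{ij}\cdot\bm y_j$ has a density $g$ with $|h|\,g(h)\le C_j$ for all $h$.
\end{lemma}

No lifetime, boost, or production rate enters this bound. The reason is that all DCA vectors of a chain are proportional to one random scale. Its logarithm remains uncertain unless a significantly displaced relative has already been measured.

An outer track $j$ of a b-jet is called \emph{linked} if two conditions hold. First, it shares its starting point $\bm v$ with an earlier track $i$, and $\bm n_{ij}\cdot\bm v\ne0$. Second, all its earlier possible relatives are prompt. Let $\bar n$ be the mean number of linked tracks per b-jet. It is independent of $\lambda$ and of the tagger. It is positive for both backgrounds: in the decay above, the later muon is linked whenever it is an outer track and the muons are the only displaced tracks.

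\begin{theorem}\label{th:power}
The weight $W_\omega$ is admissible for every $\lambda>0$ and every distribution of the background record $\K$. Its gain $G_\omega$ satisfies
\begin{equation}
\liminf_{\lambda\to0}\frac{\ln G_\omega}{\ln(1/\lambda)}\ge\bar n .
\label{eq:power}
\end{equation}
\end{theorem}

\begin{proof}
Condition on $\K$ and on the DCA vectors of the tracks before $j$. This fixes $C_j$ and $h_i=\bm n_{ij}\cdot\bm y_i$. By Lemma~\ref{lem:scale}, the background mean of $e_{ij}$ is
\begin{equation*}
\int\frac{|h|\,g(h)}{C_j}\,\phi_{\lambda\sigma_{ij}}(h-h_i)\,\dd h\le1 .
\end{equation*}
Each factor in Eq.~\eqref{eq:Z} thus has conditional mean at most one. Integrating out the outer tracks from last to first gives $\E_0(Z|X)\le1$. Markov's inequality then yields $P_0(x\ge a|X)\le e^{-a}$ for $a\ge0$.

The function $e^x/(2+x)^2$ increases for $x\ge0$. Hence Eq.~\eqref{eq:adm} holds, with $V$ given by Eq.~\eqref{eq:W} at an exponentially distributed $x$. Its mean is
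\begin{equation*}
\E V=1-\omega+\int_0^\infty\frac{2\omega\,\dd x}{(2+x)^2}=1 .
\end{equation*}

For the gain, fix a b-jet event, including its $\bm\xi_j$, and let $\lambda\to0$. Let track $j$ be linked to track $i$. Only prompt tracks enter $\chi_j^2$, so $C_j$ is independent of $\lambda$, and
\begin{equation*}
\lambda\,e_{ij}\to\frac{|\bm n_{ij}\cdot\bm v|}{C_j}\,
\phi_{\sigma_{ij}}\big(\bm n_{ij}\cdot(\bm\xi_j-\bm\xi_i)\big)>0 .
\end{equation*}
Every factor of $Z$ is at least $1/2$. If the event has $n$ linked tracks, it follows that $Z\ge c\lambda^{-n}$ for small $\lambda$, with $c>0$ depending on the event. Consequently $\liminf\ln W_\omega/\ln(1/\lambda)\ge n$. Since $\ln W_\omega\ge\ln(1-\omega)$, Fatou's lemma gives Eq.~\eqref{eq:power}.
\end{proof}

Theorems~\ref{th:transfer} and~\ref{th:power} together give
\begin{equation}
\overline\Rej_D\ \ge\ \lambda^{-\bar n+o(1)}\;\overline\Rej_T
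\qquad(\lambda\to0).
\label{eq:final}
\end{equation}
The $o(1)$ term does not depend on $T$. The tagger may therefore be retrained, or replaced by the exact likelihood ratio of $X$, at each resolution. The same growth holds for $G_*$, since $G_*\ge G_\omega$.

At a single working point, $W_\omega$ loses at most a fraction $\omega$ of the rejection, and $\omega$ may be taken small without changing the exponent. For a fixed mistag rate $\alpha$, the new cut keeps every jet with $u\le(1-\omega)\alpha$. As $\lambda\to0$ it also recovers every b-jet with a linked track, however low its original score.

The gain at a given resolution can be bounded from two rates.

\begin{corollary}\label{cor:binary}
Let $\mathcal A$ be any event, such as the presence of a displaced outer track. If $P_0(\mathcal A|X)\le\delta$ and $P_b(\mathcal A)=q>\delta$, then
\begin{equation}
G_*\ge\Big(\frac q\delta\Big)^{q}\Big(\frac{1-q}{1-\delta}\Big)^{1-q}.
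\label{eq:binary}
\end{equation}
\end{corollary}

\begin{proof}
Take $W=q/\delta$ on $\mathcal A$ and $W=(1-q)/(1-\delta)$ otherwise. Let $V$ take the same two values with probabilities $\delta$ and $1-\delta$. Then $\E V=1$, Eq.~\eqref{eq:adm} holds, and the gain is the right side of Eq.~\eqref{eq:binary}.
\end{proof}

For one given tagger, the proof of Theorem~\ref{th:transfer} delivers this factor as soon as $P_0(\mathcal A|u)\le\delta$. That condition can be checked in bins of the score.

The following estimate indicates the expected size and is not part of the proofs. Consider a massless daughter emitted isotropically by a hadron with rapidity $y$ along its flight direction. The aberration formula $\tan(\theta/2)=e^{-y}\tan(\theta^*/2)$ gives
\begin{equation}
\Pr(\theta>\vartheta)=\big[1+e^{2y}\tan^2(\vartheta/2)\big]^{-1}.
\end{equation}
For Lorentz factors 2, 3, and 5, the fractions of daughters between 0.4 and 0.8~rad are 35\%, 28\%, and 14\%. These tracks are well resolved. A 0.7~GeV/$c$ daughter emitted at 0.6~rad after a flight of 1.3~mm has a DCA of 0.73~mm, about 20 times the ITS2 resolution. With about five charged daughters per decay, $q=0.4$--$0.6$ is plausible at low \pt. Table~\ref{tab:gain} evaluates Eq.~\eqref{eq:binary} in this range.

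\begin{table}[htb]
\caption{Lower bound of Eq.~\eqref{eq:binary}, rounded down. The rates $q$ and $\delta$ are illustrative and have been neither measured nor simulated.}
\label{tab:gain}
\begin{tabular}{lccc}
\hline
 & $\delta=0.05$ & $\delta=0.10$ & $\delta=0.20$\\
\hline
$q=0.4$ & 1.7 & 1.3 & 1.1\\
$q=0.6$ & 3.1 & 2.1 & 1.4\\
\hline
\end{tabular}
\end{table}

Finally, the results can be compared with earlier taggers. The IP and SV methods, the network of Ref.~\cite{HMK}, and the GN2 and GN3 architectures are all constituent taggers when applied in the present model. So is the likelihood ratio of $X$, which bounds every future network with these inputs. Each of them is improved by at least the same factor $G_*>1$. Taggers whose vertex inputs already use tracks outside the cone~\cite{CMS,LHCb} are covered only if all the tracks they examine are counted as inner tracks. No gain is claimed over a tagger that examines every track in the event.

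\section{Conclusion}\label{sec:conclusion}

Tracks outside the jet were used to reweight an arbitrary constituent-based b-jet tagger in a smearing model of the type used in Ref.~\cite{HMK}. The geometric means of the rejection and of the purity odds increase by at least a factor $G_*$ that does not depend on the tagger. This factor exceeds one at every resolution, with strange and charm decays in the background. It grows at least as $\lambda^{-\bar n+o(1)}$ as the resolution improves. The growth is achieved by a weight that needs no training and is valid for any production model.

The proved gain is an average over efficiencies, and it need not occur at a chosen working point. Its size at the ITS2 resolution has not been established. The weight $W_\omega$ uses worst-case constants and may give no net gain there, in which case a weight from Theorem~\ref{th:best} or Corollary~\ref{cor:binary} is needed. The exponent $\bar n$ is expected to be much smaller for the inclusive background than for the light one, because of the higher mass thresholds. Background jets that receive tracks from a nearby b-hadron, material interactions, and non-Gaussian tails are outside the model. Theorem~\ref{th:transfer} and the weight of Corollary~\ref{cor:binary} remain valid in their presence, and provide a direct way to evaluate the method in a full simulation or in data.

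\appendix

\section{Proof of the crossing bound}\label{app:lemma}

All expectations here are conditional on $\K$ and $\bm y_1,\dots,\bm y_{j-1}$. Write $h=H+\zeta$ with $H=\bm n_{ij}\cdot\bm d_j$. The noise $\zeta$ is independent of $H$ and has a centered Gaussian density $\phi$, so $g(h)=\E\,\phi(h-H)$. For any width, $|\zeta|\phi(\zeta)\le(2\pi e)^{-1/2}<1/4$. The inequality $|h|\le|h-H|+|H|$ then gives
\begin{equation}
|h|\,g(h)\le\tfrac14+\E\big[\,|H|\,\phi(h-H)\big].
\label{eq:split}
\end{equation}
If track $j$ is prompt, then $H=0$ and the lemma follows.

Otherwise, let its chain contain $\kappa\le k$ long-lived particles, and let $t=\sum_a t_a$ be the sum of their decay times. Given $\K$ alone, $t$ has a density proportional to $t^{\kappa-1}e^{-t}$ and is independent of the ratios $t_a/t$. Condition in addition on these ratios and on the decay times of all other chains. Then $H=\gamma t$ for a constant $\gamma$. For each earlier track $l$ of the chain, $\bm z_l$ is Gaussian with unit covariance and mean $t\bm a_l$, where $\bm a_l$ is constant. The other earlier tracks do not depend on $t$.

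By Bayes' theorem, $r=\ln t$ has a conditional density $\psi(r)\propto e^{L(r)}$, where
\begin{gather}
L=\kappa r+(A-1)t-\tfrac12Bt^2,\\
A=\sum_l\bm z_l\cdot\bm a_l,\qquad B=\sum_l|\bm a_l|^2 .
\end{gather}
Every track in these sums is a possible relative of $j$. The Cauchy--Schwarz inequality thus gives $A\le\chi_j\sqrt B$. If $B=0$, then $A=0$. In all cases $\psi$ and $\psi'$ vanish as $r\to\pm\infty$. Denoting averages over $\psi$ by brackets, this implies $\langle L'\rangle=0$ and $\langle L'^2\rangle=-\langle L''\rangle$.

Set $\mu^2=B\langle t^2\rangle$. Since $L'=\kappa+(A-1)t-Bt^2$, the first identity gives
\begin{equation}
\mu^2=\kappa+(A-1)\langle t\rangle\le\kappa+\chi_j\mu
\le\kappa+\tfrac12\chi_j^2+\tfrac12\mu^2 .
\end{equation}
Hence $\mu^2\le2\kappa+\chi_j^2$. Since $L''=(A-1)t-2Bt^2$, the second identity gives
\begin{equation}
\langle L'^2\rangle=2\mu^2-(A-1)\langle t\rangle=\kappa+\mu^2\le3k+\chi_j^2 .
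\end{equation}
The density rises from zero to its maximum and returns to zero, so
\begin{equation}
\max\psi\le\tfrac12\int|\psi'|\,\dd r=\tfrac12\langle|L'|\rangle
\le\tfrac12\sqrt{3k+\chi_j^2}.
\label{eq:maxpsi}
\end{equation}

If $\gamma=0$, the last term of Eq.~\eqref{eq:split} vanishes. If $\gamma\ne0$, then $|H|\,\dd r=|\dd H|$, and
\begin{equation}
\int\psi(r)\,|H|\,\phi(h-H)\,\dd r\le\max\psi .
\end{equation}
The bound in Eq.~\eqref{eq:maxpsi} does not depend on the additional conditioning, so it survives averaging over it. Equation~\eqref{eq:split} now gives $|h|\,g(h)\le C_j$, which proves Lemma~\ref{lem:scale}.

\section{The mass thresholds used by the tagger}\label{app:mass}

The invariant mass of two descendants cannot exceed the mass $M$ of the first particle of the chain. If that particle is a baryon, the chain ends with a nucleon. A pair without a proton then has mass at most $M-m_p$.

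The heaviest weakly decaying strange meson and baryon are the $K^0$ and $\Omega^-$, with masses below 0.498 and 1.673~GeV/$c^2$. For charm they are the $D_s^+$ and $\Omega_c^0$, below 1.97 and 2.70~GeV/$c^2$~\cite{PDG}. Doubly charmed baryons are excluded from the background. With $m_p=0.938$~GeV/$c^2$, these values give Table~\ref{tab:mass}.

For the effect of momentum smearing, set $\sinh y_i=p_i/m_i$ and write
\begin{align}
m_{ij}^2={}&m_i^2+m_j^2+2m_im_j\cosh(y_i-y_j)\nonumber\\
&+2p_ip_j(1-\cos\theta_{ij}).
\end{align}
Since $\dd y_i/\dd\ln p_i=\tanh y_i\le1$, each $y_i$ changes by at most $\ln\rho$. Each term therefore grows by at most $\rho^2$, and $m_{ij}$ grows by at most $\rho$.

\end{document}
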